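\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of maximal regularity]
{A short proof of maximal regularity for stochastic convolutions driven by L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Stochastic convolution, Poisson random measure, maximal regularity,
martingale type $p$, real interpolation}

\begin{abstract}
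We derive the maximal regularity theorem of Brze\'zniak and Hausenblas, with an
explicit constant, from one interchange of two integrals. We also show that the
second interpolation index in that theorem has to be equal to $p$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Brze\'zniak and Hausenblas
\cite{BH} on the maximal regularity of Ornstein--Uhlenbeck processes with jumps.
Let $E$ be a Banach space of martingale type $p\in(1,2]$, let $-A$ generate an
exponentially stable analytic semigroup on $E$, and let $\tilde\eta$ be a
compensated Poisson random measure on $S\times\RR_+$ with intensity
$\nu(dz)\,dt$. For a predictable integrand $\xi$, the equation
\[
du(t)+Au(t)\,dt=\int_S\xi(t,z)\,\tilde\eta(dz,dt),\qquad u(0)=0,
\]
has the mild solution
\begin{equation}\label{eq-u}
u(t)=\int_0^t\!\int_S e^{-(t-r)A}\xi(r,z)\,\tilde\eta(dz,dr).
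\end{equation}
The theorem says that $u$ is smoother than $\xi$ by $\frac1p$ on the real
interpolation scale of $A$: for $0<\theta<1-\frac1p$,
\begin{equation}\label{eq-intro}
\boxed{\EE\int_0^T|u(t)|^p_{D_A(\theta+\frac1p,p)}\,dt
\le C\,\EE\int_0^T\!\!\int_S|\xi(t,z)|^p_{D_A(\theta,p)}\,\nu(dz)\,dt.}
\end{equation}

Our proof rests on the fact that the usual semigroup norms of these spaces
satisfy the exact identity
\[
\int_0^\infty|e^{-tA}x|^p_{D_A(\theta+\frac1p,p)}\,dt
=\frac{1}{p(1-\theta)-1}\,|x|^p_{D_A(\theta,p)} .
\]
The only other ingredient is the $L^p$ bound for the stochastic integral, which we
also prove. The whole proof of \eqref{eq-intro} consists of
Section~\ref{sec-main} and Appendix~\ref{app}. The idea goes back to the Hilbert
space theory for Wiener noise \cite{DaP,DPZ}. The remaining sections treat the
abstract and the Gaussian theorems of \cite{BH}, and the role of the second index.

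\begin{Notation}
We write $\RR_+=[0,\infty)$, $|\cdot|$ for the norm of $E$, and $\CL(X)$ for the
algebra of bounded operators on a Banach space $X$. Measurability of vector-valued
maps means strong measurability. By $\CM^p(0,T;X)$ we denote the space of
predictable $X$-valued processes $\xi$ with
$\EE\int_0^T\|\xi(r)\|_X^p\,dr<\infty$. Statements of \cite{BH} are quoted from
the arXiv version of 2007.
\end{Notation}

\section{Main results}

Fix $p\in(1,2]$ and a Banach space $E$ of martingale type $p$. Thus there is a
constant $L$ such that
\begin{equation}\label{eq-type}
\EE\Big|\sum_i d_i\Big|^p\le L\sum_i\EE|d_i|^p
\end{equation}
for all finite martingale difference sequences $(d_i)$ in $L^p(\Omega;E)$.

Let $(S,\CS,\nu)$ be a measure space and let $\eta$ be a time homogeneous Poisson
random measure with intensity $\nu$ over a filtered probability space
$(\Omega,\CF,(\CF_t)_{t\ge0},\PP)$. In particular, if $a<b$ and
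$B_1,\dots,B_n\in\CS$ are disjoint and of finite measure, then the
$\eta(B_k\times(a,b])$ are $\CF_b$-measurable Poisson variables with means
$(b-a)\nu(B_k)$, and these variables together with $\CF_a$ form an independent
family. Subtracting the means gives the compensated measure $\tilde\eta$.

The integrands are the processes $\xi\in\CM^p(0,T;L^p(S,\nu;E))$. Each of them is
carried by a $\sigma$-finite part of $S$, so Tonelli's theorem is available. In
Appendix~\ref{app} we construct the stochastic integral, check that it commutes
with the operators in $\CL(E)$, and prove that
\begin{equation}\label{eq-ito}
\EE\Big|\int_0^t\!\int_S\xi(r,z)\,\tilde\eta(dz,dr)\Big|^p
\le 3L\,\EE\int_0^t\!\int_S|\xi(r,z)|^p\,\nu(dz)\,dr .
\end{equation}

Let $-A$ generate an analytic $C_0$-semigroup on $E$. As in \cite{BH} we take the
semigroup to be exponentially stable.\footnote{In general one applies the results
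to $A+\omega$ and $e^{-\omega r}\xi(r)$ with $\omega$ large, and the constants then
depend on $T$.} By \eqref{eq-ito} and dominated convergence, the process $u$ in
\eqref{eq-u} is continuous as a map from $[0,T]$ to $L^p(\Omega;E)$. We fix a
version that is measurable in $(t,\omega)$.

For $\vt\in(0,1)$, $q\in[1,\infty)$ and $x\in E$ put
\begin{equation}\label{eq-norm}
|x|_{\vt,q}^q=\int_0^\infty|s^{1-\vt}Ae^{-sA}x|^q\,\frac{ds}{s}\in[0,\infty].
\end{equation}
The space $D_A(\vt,q)$ consists of the $x$ for which this is finite, and is normed
by $|\cdot|_{\vt,q}$. This is one of the equivalent norms with which \cite{BH}
works. That $D_A(\vt,q)$ is the real interpolation space $(E,D(A))_{\vt,q}$ is
classical \cite[Section 1.14.5]{Tr}, and plays no part in the proof of the
following theorem.

\begin{theorem}\label{th-main}
Let $0<\theta<1-\frac1p$ and $T>0$. For every
$\xi\in\CM^p(0,T;L^p(S,\nu;E))$, the process \eqref{eq-u} satisfies
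\begin{equation}\label{eq-main}
\EE\int_0^T|u(t)|^p_{\theta+\frac1p,p}\,dt
\le\frac{3L}{p(1-\theta)-1}\,
\EE\int_0^T\!\!\int_S|\xi(t,z)|^p_{\theta,p}\,\nu(dz)\,dt .
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.1]{BH} the two spaces are written with a second index $q$, the
power being still $p$. This index is not specified in the theorem, and the
introduction there takes $1\le q\le p$. The argument of \cite{BH} yields that
inequality for $q=p$. We show in Proposition~\ref{prop-q} that it is false for
every other $q\in[1,\infty)$. So Theorem~\ref{th-main} covers the full range in
which the statement holds.
\end{remark}

For Wiener noise in a Hilbert space the estimate is due to Da Prato \cite{DaP}; see
also \cite[Section 6.3]{DPZ}. There it follows from the It\^o isometry and Fubini's
theorem. In that setting our argument is in substance the classical one, and we
claim no novelty for it. Likewise, up to constants, our identity is a standard trace
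theorem of interpolation theory. Brze\'zniak \cite{Br} treated spaces of martingale
type $2$, and Da Prato and Lunardi \cite{DL} treated exponents $q\ge2$. The proof
in \cite{BH} follows \cite{DL}. It passes by reiteration to the interpolation
spaces of $A^2$, splits $A^2e^{-sA}$ into two factors, and estimates one of them by
analyticity. For exponents $q>p$ it needs a second computation, based on
H\"older's inequality and an auxiliary lemma. The more recent direct argument of
Lorist and Veraar \cite[Theorem 8.6, second proof]{LV}, part of a more general
result for Wiener noise, also goes through the spaces of $A^2$. Our point is that
all these steps can be dropped. We never estimate the norm of $Ae^{-sA}$, and we
need no geometric property of the interpolation spaces.

The same is true of the abstract result \cite[Theorem 2.2]{BH}, which allows
exponents $q\ge p$. We prove it in the following form, in which $E$ may be any
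Banach space.

\begin{theorem}\label{th-general}
Let $1<p\le q<\infty$, $0<\theta<1-\frac1p$ and $T>0$. Let $R$ be a Banach space
on which $\CL(E)$ acts through a contractive algebra homomorphism
$\CL(E)\to\CL(R)$. Suppose that the maps $I_t:\CM^p(0,t;R)\to L^p(\Omega;E)$,
$0<t\le T$, satisfy, for all $\xi\in\CM^p(0,t;R)$,
\begin{enumerate}
\item[(H1)] $\Phi I_t(\xi)=I_t(\Phi\xi)$ for $\Phi\in\CL(E)$;
\item[(H2)] $\displaystyle\EE|I_t(\xi)|^q\le
C_q\,\EE\Big(\int_0^t\|\xi(r)\|_R^p\,dr\Big)^{q/p}$.
\end{enumerate}
For $\vp\in R$ put
\begin{equation}\label{eq-bracket}
[\vp]_{\theta,q}^q=\int_0^\infty\|s^{1-\theta}Ae^{-sA}\vp\|_R^q\,\frac{ds}{s}.
\end{equation}
If $\xi\in\CM^p(0,T;R)$ and $u$ is a measurable version of
$t\mapsto I_t(e^{-(t-\cdot)A}\xi(\cdot))$, then
\begin{equation}\label{eq-general}
\EE\int_0^T|u(t)|^q_{\theta+\frac1p,q}\,dt
\le\frac{C_q}{(p(1-\theta)-1)^{q/p}}\,\EE\int_0^T[\xi(t)]^q_{\theta,q}\,dt .
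\end{equation}
\end{theorem}

\begin{remark}
In \cite{BH} one has $R=R(E)$, the bound on the action of $\CL(E)$ is condition
(R3), (H2) is condition (R6), and (H1) is used tacitly. Condition (R5), which is
applied there with the exponent $q$, bounds the part of \eqref{eq-bracket} over
$(0,1)$ by $K\|\vp\|^q_{R(D_A(\theta,q))}$. The part over $(1,\infty)$ is
dominated by the part over $(\frac12,1)$, by exponential stability and because
\[
\|Ae^{-sA}\vp\|_R\le\|e^{-(s-\sigma)A}\|\,\|Ae^{-\sigma A}\vp\|_R,
\qquad \tfrac12<\sigma<1<s .
\]
So \eqref{eq-general} gives the estimate with $R(D_A(\theta,q))$ on the right,
which is the one reached in the proof in \cite{BH}.\footnote{The statement of
\cite[Theorem 2.2]{BH} displays the stronger norm of $R(D_A(\theta+\frac1p,q))$ on
the right. That version follows from \eqref{eq-general} and (R3) without (R5),
since $Ae^{-sA}:D_A(\theta+\frac1p,q)\to E$ has norm $O(s^{\theta+1/p-1})$.}
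\end{remark}

\begin{example}
For the Poisson integral take $q=p$ and $R=L^p(S,\nu;E)$. Then (H2) is
\eqref{eq-ito}, and $[\vp]^p_{\theta,p}=\int_S|\vp(z)|^p_{\theta,p}\,\nu(dz)$. Thus
Theorem~\ref{th-general} contains Theorem~\ref{th-main}. We prove the latter
separately, since its proof is so short.
\end{example}

\section{Proof of Theorem \ref{th-main}}\label{sec-main}

Put $\beta=p(1-\theta)-1>0$. Definition \eqref{eq-norm} reads
\[
|x|^p_{\theta+\frac1p,p}=\int_0^\infty s^{\beta-1}|Ae^{-sA}x|^p\,ds,
\qquad
|x|^p_{\theta,p}=\int_0^\infty s^{\beta}|Ae^{-sA}x|^p\,ds .
\]
Hence, by the substitution $\sigma=s+t$ and Tonelli's theorem, every $x\in E$
satisfies
\begin{equation}\label{eq-identity}
\begin{split}
\int_0^\infty|e^{-tA}x|^p_{\theta+\frac1p,p}\,dt
&=\int_0^\infty\!\!\int_0^\infty s^{\beta-1}|Ae^{-(s+t)A}x|^p\,ds\,dt\\
&=\int_0^\infty|Ae^{-\sigma A}x|^p\int_0^\sigma s^{\beta-1}\,ds\,d\sigma
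=\frac1\beta\,|x|^p_{\theta,p}.
\end{split}
\end{equation}
For $s>0$ the operator $Ae^{-sA}$ is bounded, so it passes under the stochastic
integral in \eqref{eq-u}. By \eqref{eq-ito},
\[
\EE|Ae^{-sA}u(t)|^p\le
3L\,\EE\int_0^t\!\int_S|Ae^{-sA}e^{-(t-r)A}\xi(r,z)|^p\,\nu(dz)\,dr .
\]
Multiply by $s^{\beta-1}$ and integrate over $s>0$ and $t\in(0,T)$. This gives
\[
\EE\int_0^T|u(t)|^p_{\theta+\frac1p,p}\,dt\le
3L\,\EE\int_0^T\!\!\int_S\int_r^T
|e^{-(t-r)A}\xi(r,z)|^p_{\theta+\frac1p,p}\,dt\,\nu(dz)\,dr .
\]
By \eqref{eq-identity} the innermost integral is at most
$\beta^{-1}|\xi(r,z)|^p_{\theta,p}$. \qed

\begin{remark}
If $E$ is a Hilbert space and $p=2$, then \eqref{eq-ito} is an equality with $1$ in
place of $3L$. For $T=\infty$ the same computation then gives equality in
\eqref{eq-main}, with the constant $(1-2\theta)^{-1}$.
\end{remark}

\section{Proof of Theorem \ref{th-general}}

We use the dilation that appears in the standard proof of Hardy's inequality
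\cite[Chapter IX]{HLP}. Put $\beta=p(1-\theta)-1$ and $m=q/p\ge1$. For $s>0$ let
\[
h(r,s)=\|s^{1-\theta}Ae^{-sA}\xi(r)\|_R^p\quad\text{if }0<r<T,
\]
and let $h(r,s)=0$ for all other $r\in\RR$. This random function is jointly
measurable, as $s\mapsto Ae^{-sA}$ is norm continuous on $(0,\infty)$.

Fix $s>0$ and $t\in(0,T)$. We apply (H1) and (H2), then substitute
$s+t-r=\lambda s$, and finally use Jensen's inequality for the probability measure
$\mu(d\lambda)=\beta\lambda^{-\beta-1}d\lambda$ on $(1,\infty)$:
\begin{align*}
\EE|s^{1-\theta-\frac1p}Ae^{-sA}u(t)|^q
&\le C_q\,\EE\Big(s^\beta\int_0^t\|Ae^{-(s+t-r)A}\xi(r)\|_R^p\,dr\Big)^m\\
&=C_q\beta^{-m}\,\EE\Big(\int_1^\infty h(t+s-\lambda s,\lambda s)\,\mu(d\lambda)\Big)^m\\
&\le C_q\beta^{-m}\int_1^\infty\EE\,h(t+s-\lambda s,\lambda s)^m\,\mu(d\lambda).
\end{align*}
Now integrate with respect to $dt\,ds/s$. The left side becomes the left side of
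\eqref{eq-general}. On the right, for each fixed $\lambda$, a translation in $t$
followed by a dilation in $s$ shows that
\[
\int_0^\infty\!\!\int_\RR h(t+s-\lambda s,\lambda s)^m\,dt\,\frac{ds}{s}
=\int_0^\infty\!\!\int_\RR h(r,s)^m\,dr\,\frac{ds}{s}
=\int_0^T[\xi(r)]^q_{\theta,q}\,dr .
\]
Since $\mu$ has mass one, \eqref{eq-general} follows. \qed

\section{The cylindrical Gaussian case}

In this section $E$ is separable and of martingale type $2$, $q\in[2,\infty)$, and
$W$ is a cylindrical Wiener process on a separable Hilbert space $H$ with
orthonormal basis $(h_k)$. For a Banach space $X$, let $R(H,X)$ be the space of
$\gamma$-radonifying operators from $H$ to $X$, with the norm
$\|\vp\|_{R(H,X)}=(\EE\|\sum_k\gamma_k\vp h_k\|_X^q)^{1/q}$, where the $\gamma_k$
are independent standard Gaussian variables. We use the Burkholder inequality
\begin{equation}\label{eq-bdg}
\EE\Big|\int_0^t\xi\,dW\Big|^q\le
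C_q\,\EE\Big(\int_0^t\|\xi(r)\|^2_{R(H,E)}\,dr\Big)^{q/2},
\end{equation}
valid for $\xi\in\CM^2(0,t;R(H,E))$ with $C_q$ depending only on $q$ and $E$; see
\cite{NVWs,Se}. We recover \cite[Theorem 4.1]{BH}, which for a scalar Wiener
process is due to Da Prato and Lunardi \cite{DL}.

\begin{theorem}\label{th-gauss}
Let $0<\theta<\frac12$, $\xi\in\CM^q(0,T;R(H,D_A(\theta,q)))$ and
$u(t)=\int_0^te^{-(t-r)A}\xi(r)\,dW(r)$. Then
\[
\EE\int_0^T|u(t)|^q_{\theta+\frac12,q}\,dt\le
\frac{C_q}{(1-2\theta)^{q/2}}\,\EE\int_0^T\|\xi(t)\|^q_{R(H,D_A(\theta,q))}\,dt .
\]
\end{theorem}

\begin{proof}
By \eqref{eq-bdg}, $u$ is continuous in $L^q(\Omega;E)$ and so has a measurable
version. Apply Theorem~\ref{th-general} with $p=2$ and $R=R(H,E)$. For
$\vp\in R(H,D_A(\theta,q))$ and $Z=\sum_k\gamma_k\vp h_k$, Tonelli's theorem gives
\[
[\vp]^q_{\theta,q}=\int_0^\infty\EE|s^{1-\theta}Ae^{-sA}Z|^q\,\frac{ds}{s}
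=\EE|Z|^q_{\theta,q}=\|\vp\|^q_{R(H,D_A(\theta,q))}.\qedhere
\]
\end{proof}

\section{The second index in Theorem \ref{th-main}}

We use the diagonal operator with eigenvalues $2^k$, a standard source of
counterexamples in maximal regularity; see for instance \cite{LNVW}.

\begin{prop}\label{prop-q}
Let $p\in(1,2]$ and $0<\theta<1-\frac1p$. Take $E=\ell^p$ and $Ae_k=2^ke_k$ for
$k\ge1$, and let $S=\{0,1,2,\dots\}$ with $\nu(\{k\})=2^k$. If $q\in[1,\infty)$ and
$q\ne p$, then there is no constant $C$ such that
\begin{equation}\label{eq-false}
\EE\int_0^1|u(t)|^p_{\theta+\frac1p,q}\,dt\le
C\,\EE\int_0^1\!\!\int_S|\xi(t,z)|^p_{\theta,q}\,\nu(dz)\,dt
\end{equation}
for all $\xi$, even for all deterministic $\xi$ that do not depend on time.
\end{prop}

\begin{proof}
The space $\ell^p$ has martingale type $p$ \cite[Section 3.5]{HNVW}, and the
semigroup is analytic and exponentially stable. By \cite[Theorem 5.6.1]{BL},
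$|x|_{\vt,q}$ is equivalent to $(\sum_k2^{k\vt q}|x_k|^q)^{1/q}$. Let $N_k$ be the
Poisson process $t\mapsto\eta(\{k\}\times(0,t])$, of rate $2^k$, and let
$\tilde N_k$ be its compensated version. Below, $c>0$ denotes constants that do not
depend on $n$, $k$ or $t$.

\emph{The case $q<p$.} Let $\xi(t,k)=2^{-k(\theta+1/p)}e_k$ for $1\le k\le n$, and
$\xi(t,k)=0$ otherwise. The right side of \eqref{eq-false} is $O(n)$, and
\[
u(t)=\sum_{k=1}^n2^{-k(\theta+1/p)}Y_k(t)e_k,\qquad
Y_k(t)=\int_0^te^{-2^k(t-r)}\,d\tilde N_k(r).
\]
For $t\ge\frac12$, split $Y_k(t)$ at the time $t-2^{-k}$ into two independent
centred parts. With probability $e^{-1}$ there is no jump in $(t-2^{-k},t]$, and
then the second part equals $-(1-e^{-1})$. By Jensen's inequality,
$\EE|Y_k(t)|\ge e^{-1}(1-e^{-1})$. Since $p>q\ge1$, we obtain
\[
\EE|u(t)|^p_{\theta+\frac1p,q}\ge c\Big(\sum_{k=1}^n\EE|Y_k(t)|^q\Big)^{p/q}
\ge c\,n^{p/q},\qquad \tfrac12\le t\le1 .
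\]
This contradicts \eqref{eq-false} for large $n$.

\emph{The case $q>p$.} Let $\xi(t,0)=\sum_{k=1}^n2^{-k\theta}e_k$, and $\xi(t,k)=0$
for $k\ge1$. The right side of \eqref{eq-false} is $O(n^{p/q})$. With probability
$1/(2e)$, the process $N_0$ jumps exactly once in $(0,1]$, at a time
$\tau\le\frac12$. On this event, for $2\le k\le n$ and
$t-\tau\in(2^{-k-1},2^{-k}]$, the $k$-th coordinate of $u(t)$ is
\[
2^{-k\theta}\Big(e^{-2^k(t-\tau)}-\int_0^te^{-2^k(t-r)}\,dr\Big)
\ge2^{-k\theta}\big(e^{-1}-\tfrac14\big).
\]
So $|u(t)|^p_{\theta+1/p,q}\ge c\,2^k$ on an interval of length $2^{-k-1}$. These
$n-1$ intervals are disjoint and lie in $(0,1)$. Hence the left side of
\eqref{eq-false} is at least $c(n-1)$, again a contradiction for large $n$.
\end{proof}

\appendix

\section{Proof of inequality \eqref{eq-ito}}\label{app}

Up to the value of the constant, this inequality is proved in
\cite[Appendix B]{BH}, where \eqref{eq-type} is applied twice, once in time and
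once in $S$. A single application is enough if the increments are ordered
lexicographically.

Consider an elementary integrand
\[
\xi(r,z)=\sum_{j,k}1_{(t_{j-1},t_j]}(r)\,1_{B_k}(z)\,\xi_{jk},
\]
where the sum is finite, $0=t_0<\dots<t_n=t$, the sets $B_k$ are disjoint and of
finite measure, and $\xi_{jk}\in L^p(\Omega,\CF_{t_{j-1}};E)$. By definition its
integral is $\sum_{j,k}\xi_{jk}N_{jk}$, where
$N_{jk}=\tilde\eta(B_k\times(t_{j-1},t_j])$ is a centred Poisson variable with
parameter $\lambda_{jk}=(t_j-t_{j-1})\nu(B_k)$. Since $|y|^p\le|y|+y^2$,
\[
\EE|N_{jk}|^p\le\EE|N_{jk}|+\EE N_{jk}^2\le2\lambda_{jk}+\lambda_{jk}=3\lambda_{jk}.
\]
The variable $N_{jk}$ is independent of
$\CF_{t_{j-1}}\vee\sigma(N_{j1},\dots,N_{j,k-1})$. Both $\xi_{jk}$ and all the terms
that precede $\xi_{jk}N_{jk}$ in the lexicographic order are measurable with
respect to this $\sigma$-field. So the terms form a martingale difference sequence,
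and \eqref{eq-type} gives
\[
\EE\Big|\sum_{j,k}\xi_{jk}N_{jk}\Big|^p
\le L\sum_{j,k}\EE|\xi_{jk}|^p\,\EE|N_{jk}|^p
\le3L\sum_{j,k}\lambda_{jk}\,\EE|\xi_{jk}|^p .
\]
This is \eqref{eq-ito} for elementary $\xi$.

Elementary integrands are dense in $\CM^p(0,t;L^p(S,\nu;E))$, because the sets
$F\times(a,b]$ with $F\in\CF_a$ form a semiring that generates the predictable
$\sigma$-field, and simple functions are dense in $L^p(S,\nu;E)$. The integral
therefore extends by continuity, and \eqref{eq-ito} persists. It commutes with each
$\Phi\in\CL(E)$ on elementary integrands, and hence on all integrands. \qed

\end{document}
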